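# Exact Frequency Cutoff of Bubbling Detectors and Its Removal

Claude

*Autonomous unpublished manuscript*

**Abstract**

A randomly driven symmetric map, operated below the onset of on-off intermittency, responds to very weak inputs with large bursts. Its response has been calculated only for constant or very slow signals. We derive the weak-input response to an arbitrary signal, with no adiabatic or diffusion approximation. At frequency $\omega$ it is a complex power of the input level, and the exponent depends only on $\omega$ and the drive. For a drive uniform on $(0,a)$, $2<a<e$, supersensitivity ends exactly at $\omega_c=\sqrt{a^2-4}\,\ln a-\arccos(2/a)$. A reference computed from the drive removes this cutoff. Any known waveform buried in noise can then be detected in the shortest time, in order of magnitude, that bursts allow.

PACS number(s): 05.45.-a, 05.40.-a

---

A system that is stable only on average can turn a minute perturbation into a large excursion. Attractor bubbling [1] and the related on-off intermittency [2] are the familiar examples. Zhou and Lai [3] suggested building a sensor on this effect. They fed a weak noisy signal to a randomly driven odd map and found numerically that the imbalance between positive and negative bursts is set by the signal-to-noise ratio, whatever the noise level. They also suspected that the device fails above some frequency, but did not determine it.

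The existing theory of such devices, due to Ginzburg and Pustovoit [4], Zhou and Lai [5,6], and Hu and Zhou [7], is adiabatic. It treats the drive as Gaussian white noise and solves a stationary Fokker–Planck equation, so the signal must be much slower than the relaxation of the system. The relaxation time, however, grows as the input weakens. At any fixed frequency the theory therefore fails in the very limit for which the device is intended, and faster signals have been left to simulation [6,7].

Rigorous results are available for stationary statistics. Kesten [8] and Goldie [9] obtained the power-law tail of a random linear recursion with independent, identically distributed inputs. Complex exponents are known to give log-periodic corrections to this tail [10]. These results do not describe the response to a time-dependent signal.

In this paper we determine that response, prove the scaling observed in [3], locate the cutoff, and show how to remove it. We borrow two ideas: Goldie's treatment of a departure from pure multiplication as the source in a renewal equation [9], and Gordin's decomposition of a time average into a martingale and a remainder [11].

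The detector is
$$
y_n=z_nf(y_{n-1})+\varepsilon b_n,\qquad y_0=0, \tag{1}
$$
where $\varepsilon$ is the small input level. We make three assumptions.

(i) The $z_n$ are independent, with a common density $\rho$ that vanishes outside $(0,a]$ and has bounded variation on the real line. Moreover $\langle\ln z\rangle<0<\ln\langle z\rangle$.

(ii) The map $f$ is odd and continuous, $f(y)=y$ for $|y|\le1$, and $|f(y)|\le|y|$ everywhere. For some $y_*\ge a$ one has $0\le af(y)\le y_*$ on $[0,y_*]$, so a burst keeps its sign when there is no input.

(iii) The input $b_n$ is any real sequence, random or not, that is independent of the drive and satisfies $\langle b_n^2\rangle\le B$.

The model of [3] has a uniform drive and $f(y)=(3-y)/2$ for $y>1$. It satisfies (i) and (ii) for $2<a<e$, where $a=e$ is the onset of intermittency. For $a<2$ one has $\langle|y_n|\rangle\le\varepsilon\sqrt B/(1-a/2)$, and the mean output is not supersensitive at all.

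Below, $C$ and $c$ denote positive constants that do not depend on $n$, $\varepsilon$, the observation time $T$, or the particular input. The symbol $\langle\cdot\rangle_z$ is an average over one fresh value of the drive.

The response is governed by $M(s)=\langle z^s\rangle$. By convexity and (i), there is a unique $\kappa\in(0,1)$ with $M(\kappa)=1$, and $M<1$ on $(0,\kappa)$. Consider the roots with $\mathrm{Re}\,s>0$ of
$$
M(s)=e^{i\omega}. \tag{2}
$$
They satisfy $\mathrm{Re}\,s\ge\kappa$. Integration by parts gives $|M(s)|\le C/|1+s|$ in each strip $0\le\mathrm{Re}\,s\le\beta$, so such a strip contains finitely many.

We call $\omega$ *regular* if the root with the least real part is unique and simple, and its real part is below $1+\kappa$. We denote this root by $s=s(\omega)$ and put $\alpha=\mathrm{Re}\,s$. By Rouché's theorem the regular frequencies form an open set, on which $s(\omega)$ is analytic. Zero is regular, with $s(0)=\kappa$, because $z$ has a density and hence $|M(\kappa+it)|<1$ for $t\ne0$.

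The bursts are registered by a bounded odd or even function $\phi$, which is zero for $|y|<1$, nonnegative at $y=1$ and positive for $y>1$. Let $h(y)$ be $\mathrm{sgn}(y)|y|^s$ for odd $\phi$ and $|y|^s$ for even $\phi$. We compare the measured amplitude $A_T$ with a quantity $J_T$ that involves neither $\varepsilon$ nor $f$:
$$
A_T(\omega)=\frac1T\sum_{n=1}^Te^{-i\omega n}\phi(y_n),\qquad
J_T(\omega)=\frac1T\sum_{n=1}^Te^{-i\omega n}H(x_{n-1},b_n). \tag{3}
$$
Here $H(x,b)=\langle h(zx+b)-h(zx)\rangle_z$, and $x_n=z_nx_{n-1}+b_n$ with $x_0=0$.

**Result 1.** *At regular frequencies there is an analytic function $K(\omega)$, independent of the input and with $K(0)>0$, such that as $\varepsilon\to0$*
$$
\big\langle|A_T(\omega)-K(\omega)\,\varepsilon^{s}J_T(\omega)|\big\rangle\le o(\varepsilon^{\alpha})+C\sqrt{\varepsilon^\kappa/T}. \tag{4}
$$
*This holds uniformly in $T$, in the input, and on compact sets of regular frequencies. If instead Eq. (2) has no root with $0<\mathrm{Re}\,s\le\beta$, where $\kappa<\beta<1+\kappa$, then*
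$$
\langle|A_T(\omega)|\rangle\le C\varepsilon^\beta+C\sqrt{\varepsilon^\kappa/T}. \tag{5}
$$

To prove this we first study the map without input. Put $Pu(y)=\langle u(zf(y))\rangle_z$ and $Qu(y)=\langle u(zy)\rangle_z$, and fix $r=\kappa/4$. By (ii), $|P^k\phi(y)|\le CM(r)^k|y|^r$. The series
$$
U=\sum_{k\ge0}e^{-i\omega k}P^k\phi
$$
therefore converges, also for slightly complex $\omega$. It has the parity of $\phi$ and satisfies
$$
\phi=U-e^{-i\omega}PU,\qquad |U(y)|\le C|y|^r. \tag{6}
$$

The function $\psi=U-e^{-i\omega}QU$ obeys the same bound and vanishes for $|y|<1$. Its Mellin transform $\hat\psi(p)=\int_1^\infty\psi(y)y^{-p-1}dy$ is thus analytic and bounded for $\mathrm{Re}\,p\ge\kappa/2$. Iteration gives $U=\sum_ke^{-i\omega k}Q^k\psi$, and the terms $k=0,1$ vanish for $0<y<1/a$. For $k\ge2$ the function $Q^k\psi$ is continuous, and its transform $M^k\hat\psi$ is integrable on vertical lines. Mellin inversion gives, for $0<y<1/a$,
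$$
U(y)=\frac1{2\pi i}\int_{\mathrm{Re}\,p=\kappa/2}\frac{e^{-2i\omega}M(p)^2\,\hat\psi(p)}{1-e^{-i\omega}M(p)}\,y^p\,dp .
$$

For regular $\omega$, choose $\beta\in(\alpha,1+\kappa)$ so that no other root has real part at most $\beta$. The integrand decays as $|p|^{-2}$, so we may move the contour to $\mathrm{Re}\,p=\beta$. This yields
$$
U=Kh+V,\qquad K=\frac{e^{i\omega}\hat\psi(s)}{M'(s)},\qquad |V(y)|\le C|y|^\beta . \tag{7}
$$
By parity and Eq. (6), the bound on $V$ extends to all $y$. It is locally uniform in $\omega$, and $K$ is analytic. In the case of Eq. (5) no pole is crossed, and Eq. (7) holds with $K=0$.

At $\omega=0$ all terms of $U$ are nonnegative on $[0,y_*]$. On $[1/a,1]$ we have $U\ge QU\ge c$. Indeed, $QU$ is continuous there, and it is positive because the orbit can climb above 1. Now start from $0<y<1/a$ and stop when the orbit first exceeds $1/a$. Its $\kappa$th power is a martingale bounded by 1, and an orbit that is never stopped tends to zero. The orbit therefore enters $(1/a,1]$ with probability at least $y^\kappa$. Hence $U(y)\ge cy^\kappa$, and $K(0)>0$.

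We now switch on the input. For given $n$ write $\Pi_k=z_nz_{n-1}\cdots z_{n-k+1}$, with $\Pi_0=1$. Both $|x_n|$ and $|y_n|/\varepsilon$ are at most $\bar x_n=\sum_{k<n}\Pi_k|b_{n-k}|$. We need three estimates.

The first is
$$
\mathrm{Prob}(\bar x_n>u)\le Cu^{-\kappa}. \tag{8}
$$
Since $\Pi_k^\kappa$ is a martingale in $k$, the probability that some $\Pi_k$ exceeds $u$ is at most $u^{-\kappa}$. From the first visit to $(u/2,u]$ onward, the mean number of visits is at most $\sum_j2^rM(r)^j$. The unconditional mean number of visits is thus at most $Cu^{-\kappa}$. Summing over dyadic intervals gives $\sum_k\langle\Pi_k\mathbf 1_{\Pi_k\le u}\rangle\le Cu^{1-\kappa}$, and Markov's inequality proves Eq. (8).

The second concerns any function with $|V(y)|\le C|y|^\beta$:
$$
|\langle V(zw+b)-V(zw)\rangle_z|\le C|b|\,(|w|+|b|)^{\beta-1}. \tag{9}
$$
This is immediate if $|b|\ge|w|$. Otherwise the average equals $\int V(zw)[\rho(z-b/w)-\rho(z)]dz$, which is at most $C|w|^\beta|b/w|$ in modulus because $\rho$ has bounded variation.

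When $b=b_n$, $|w|\le\bar x_{n-1}$ and $0<\beta<1+\kappa$, the right side of Eq. (9) has a bounded moment of some order $q>1$. For $\beta\le1$ it is at most $C|b_n|^\beta$. For $\beta>1$, take $q$ with $q\beta\le2$ and $\nu=q(\beta-1)<\kappa$. Subadditivity of the $\nu$th power then bounds the moment by $C\sum_kM(\nu)^k\sup_j\langle|b_n|^q|b_j|^\nu\rangle$, which is bounded by Hölder's inequality.

The third concerns $\delta_n=|f(y_n)/\varepsilon-x_n|$. By (ii), $\delta_n\le z_n\delta_{n-1}+2\bar x_n\mathbf 1_{\bar x_n>1/\varepsilon}$. Taking $r$th powers and using Eq. (8), we get
$$
\langle\delta_n^r\rangle\le C\varepsilon^{\kappa-r}. \tag{10}
$$

With $w_n=f(y_{n-1})$, define
$$
d_n=\langle U(zw_n+\varepsilon b_n)-U(zw_n)\rangle_z,\qquad
\xi_n=U(y_n)-\langle U(zw_n+\varepsilon b_n)\rangle_z .
$$
Equation (6) and $PU(0)=0$ give the exact identity
$$
TA_T=\sum_{n=1}^Te^{-i\omega n}(d_n+\xi_n)-e^{-i\omega(T+1)}PU(y_T). \tag{11}
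$$

Given the input, the $\xi_n$ are martingale differences. By Eqs. (6) and (7), both $|U|^2$ and $|PU|^2$ are at most $C\min(|y|^{2\kappa},|y|^{\kappa/2})$. By Eq. (8), this has mean at most $C\varepsilon^\kappa$ at $y=y_n$. The $\xi_n$ and the last term of Eq. (11) therefore contribute at most $C\sqrt{\varepsilon^\kappa/T}$ to $\langle|A_T|\rangle$.

By Eqs. (7) and (9), $d_n$ differs from $K\varepsilon^sH(w_n/\varepsilon,b_n)$ by at most $C\varepsilon^\beta$ in mean. This proves Eq. (5). Finally, $H(w_n/\varepsilon,b_n)-H(x_{n-1},b_n)$ tends to zero in probability, by continuity of $H$ and Eqs. (8) and (10). It has a bounded $q$th moment, by Eq. (9) applied to $h$, so it tends to zero in mean. All these bounds are uniform, and Eq. (4) follows.

From here on the input is a signal in noise,
$$
b_n=Rg_n+\eta_n. \tag{12}
$$
The $g_n$ are deterministic with $|g_n|\le1$, the $\eta_n$ are independent standard Gaussians, and $R$ is the signal-to-noise ratio.

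For such inputs $J_T-\langle J_T\rangle\to0$ in mean as $T\to\infty$, uniformly in the waveform. To see this, keep only the $\ell$ most recent inputs in $x_{n-1}$. The error has $r$th moment at most $CM(r)^\ell$, so by the argument just given $H$ changes arbitrarily little in mean when $\ell$ is large. The truncated terms have bounded $q$th moments and are independent at distances greater than $\ell$. They therefore obey the law of large numbers.

Consider first a constant signal, $g_n=1$. As in [3], let $N_\pm$ count the times at which $\pm y_n\ge1$, and put $F=(N_++N_-)/T$ and $D_{asy}=(N_+-N_-)/(N_++N_-)$. Let $J_e(R)$ and $J_o(R)$ be the limits of $\langle J_T(0)\rangle$ for even and odd $h$, which exist by the same truncation. Up to a common factor they are the sum and the difference of Goldie's two tail constants [9]. This case is close to the classical theory, and we include it because it is needed below.

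**Result 2.** *Let $R\ge0$, $\varepsilon\to0$ and $T\varepsilon^\kappa\to\infty$. Then, in probability,*
$$
\varepsilon^{-\kappa}F\to K(0)J_e(R)>0,\qquad D_{asy}\to\frac{J_o(R)}{J_e(R)}\ge\mathrm{erf}(R/\sqrt2). \tag{13}
$$
*The limiting asymmetry depends on neither the noise level nor the nonlinearity.*

We apply Result 1 to $\phi=\mathbf 1_{|y|\ge1}$ and to its odd version. They have the same $K$, since their functions $U$ agree on $[0,y_*]$. It remains to prove the two inequalities.

Because $M(\kappa)=1$, the mean of $J_T(0)$ telescopes to $\langle h(x_T)\rangle/T$, a form of the tail constants known from [12]. Take $n=T$ in $\Pi_k$, and put $S_T=\sum_{k<T}\Pi_k$ and $\tau_T^2=\sum_{k<T}\Pi_k^2$. Given the drive, $x_T=\tau_T(m+\eta)$, with $\eta$ standard Gaussian and $m=RS_T/\tau_T\ge R$. Given also $|m+\eta|=v$, the mean sign is $\tanh(mv)$, which is nondecreasing in $v$. Chebyshev's association inequality then gives
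$$
\langle\mathrm{sgn}(m+\eta)|m+\eta|^\kappa\rangle\ge\mathrm{erf}(m/\sqrt2)\,\langle|m+\eta|^\kappa\rangle ,
$$
which proves the second inequality.

For the first we use exponential tilting, in the spirit of [13]. Let $\langle\cdot\rangle_k$ be the average weighted by $\Pi_k^\kappa$. The factors of $\Pi_k$ then have density $z^\kappa\rho(z)$, and the other $z$'s are unchanged. The moment $\langle(\Pi_j/\Pi_k)^r\rangle_k$ equals $M(\kappa-r)^{k-j}$ for $j<k$ and $M(r)^{j-k}$ for $j\ge k$. Using this and $\sum_k\Pi_k/S_T=1$, we have for every $W\ge0$
$$
\langle(S_T/\Pi_k)^r\rangle_k\le C,\qquad
\langle W\rangle=\sum_{k<T}\Big\langle\frac{\Pi_k}{S_T}\,\frac{W}{\Pi_k^\kappa}\Big\rangle_k . \tag{14}
$$
For $W=\tau_T^\kappa\ge\Pi_k^\kappa$ each term is at least $c$. Hence $\langle|x_T|^\kappa\rangle\ge c\langle\tau_T^\kappa\rangle\ge cT$, and $J_e\ge c$.

We turn to the sine wave $g_n=\cos(\omega n+\theta)$, with $0<\omega<\pi$ and $R>0$. For the uniform drive, $M(s)=a^s/(1+s)$ and Eq. (2) can be solved parametrically. The points with $|M|=1$ and positive real part are $\alpha\pm it$ with $\alpha\ge\kappa$. At these points $M=e^{\pm i\Omega}$, where
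$$
t=\sqrt{a^{2\alpha}-(1+\alpha)^2},\qquad \Omega(\alpha)=t\ln a-\arctan\frac{t}{1+\alpha}. \tag{15}
$$

The function $\Lambda=\ln M=s\ln a-\ln(1+s)$ satisfies $\mathrm{Re}\,\Lambda'\ge\Lambda'(\kappa)>0$ on the half-plane $\mathrm{Re}\,s\ge\kappa$, so it is one-to-one there. Thus $\Omega$ is one-to-one, and it increases strictly from $0$ to $\infty$. The root with the least real part is therefore given by $\Omega(\alpha)=\omega$, and it is unique and simple. Its real part reaches 1 at
$$
\boxed{\;\omega_c=\Omega(1)=\sqrt{a^2-4}\,\ln a-\arccos(2/a)\;} \tag{16}
$$
Since $\omega_c<\sqrt{e^2-4}<\pi$, every frequency in $[0,\omega_c]$ is regular.

Define the gain, measured in a single run, by
$$
G=\frac{2}{\varepsilon R}\,|\hat y|,\qquad \hat y=\frac1T\sum_{n=1}^Te^{-i\omega n}y_n .
$$

**Result 3.** *Take the model of [3] with $2<a<e$, and let $\varepsilon\to0$ with $T\ge\varepsilon^{-2}$. Then, in mean,*
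$$
\begin{aligned}
\varepsilon^{1-\alpha(\omega)}\,G&\to\Gamma(\omega,R), &&0<\omega<\omega_c,\\
G&\to\big|1-\tfrac a2e^{-i\omega}\big|^{-1}, &&\omega_c<\omega<\pi .
\end{aligned} \tag{17}
$$
*For all but finitely many $\omega<\omega_c$, the coefficient $\Gamma$ is positive for all small $R>0$, and for all other $R$ outside a discrete set. Apart from these exceptions, the gain diverges below $\omega_c$. It stays bounded at and above $\omega_c$.*

We first reduce $\hat y$ to $A_T$. For this map,
$$
y-f(y)=\phi(y)+\tfrac32\mathrm{sgn}(y)(|y|-3)_+,\qquad \phi(y)=\tfrac32\mathrm{sgn}(y)\min\{(|y|-1)_+,2\}.
$$
The excess $v_n=(|y_n|-3)_+$ satisfies $v_n\le z_nv_{n-1}/2+(\varepsilon|b_n|-3+a)_+$. Since $\langle z^2\rangle<4$, Minkowski's inequality gives $\langle v_n^2\rangle^{1/2}\le C\varepsilon^2$. Also $|f(y_n)|\le\min(|y_n|,1)+v_n/2$, so $\langle f(y_n)^2\rangle\le C\varepsilon^\kappa$ by Eq. (8).

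Now write $z_n=a/2+(z_n-a/2)$ in Eq. (1) and take the Fourier average. The second part produces martingale differences, whose average is $O(\sqrt{\varepsilon^\kappa/T})=o(\varepsilon)$. The end terms are smaller still. Hence, in mean,
$$
\big(1-\tfrac a2e^{-i\omega}\big)\hat y=\tfrac12\varepsilon Re^{i\theta}-\tfrac a2e^{-i\omega}A_T(\omega)+o(\varepsilon). \tag{18}
$$

For $\omega>\omega_c$, Eq. (5) holds with some $\beta>1$. Then $A_T=o(\varepsilon)$, which gives the second line of Eq. (17). For $\omega\le\omega_c$ we use Eq. (4). It gives boundedness at $\omega_c$, and it gives the first line with
$$
\Gamma=\frac{a\,|K(\omega)J|}{R\,|1-\frac a2e^{-i\omega}|},\qquad J=\lim_{T\to\infty}\langle J_T(\omega)\rangle .
$$
Since $K$ is analytic and $K(0)>0$, it has finitely many zeros in $[0,\omega_c]$. It remains to show that $J$ exists and to control its zeros.

Extend the drive to the infinite past, and put
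$$
\tau^2=\sum_{k\ge1}\Pi_k^2,\qquad \mu=\frac1\tau\sum_{k\ge1}\Pi_k\cos(\vartheta-\omega k).
$$
Let $\Delta_R=h(u+b)-h(u)$, where $u=\tau(R\mu+\eta')$, $b=R\cos\vartheta+\eta$, and $\eta,\eta'$ are independent standard Gaussians. We have $|\Delta_R|\le C|b|(|u|+|b|)^{\alpha-1}$. Hence $\Delta_R$ has a second moment, bounded locally uniformly in $R$ and $s$, for $0<\mathrm{Re}\,s<1+\kappa/2$. In particular $j(\vartheta)=\langle\Delta_R\rangle$ is jointly continuous in $\vartheta$ and $\omega$.

By truncation, $\langle H(x_{n-1},b_n)\rangle-j(\theta+\omega n)\to0$. So $J$ exists. It is the uniform average of $e^{i(\theta-\vartheta)}j(\vartheta)$ over the closure of the phases $\theta+\omega n$ on the circle.

Shifting the Gaussian variables gives
$$
j(\vartheta)=\Big\langle\Delta_0\exp\big[R(\mu\eta'+\eta\cos\vartheta)-\tfrac12R^2(\mu^2+\cos^2\vartheta)\big]\Big\rangle . \tag{19}
$$
For complex $R=R_1+iR_2$, the mean modulus of the integrand is at most $\langle|\Delta_{R_1}|\exp[R_2^2(\mu^2+1)/2]\rangle$. By the Schwarz inequality, $|\mu|\le\sqrt\ell+\sum_{k>\ell}\Pi_k/\Pi_1$ for every $\ell$. It follows that $\mathrm{Prob}(|\mu|>\sqrt\ell+1)\le CM(r)^\ell$, so $\mu^2$ has an exponential moment, uniformly in $\vartheta$. The mean modulus is therefore locally bounded for small $R_2$, and $J$ is analytic in $R$ near the whole real axis.

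Its derivative at $R=0$ is $e^{i\theta}\chi(\omega)/2$, where
$$
\chi(\omega)=\Big\langle\Delta_0\Big(\eta+\eta'\sum_{k\ge1}e^{-i\omega k}\frac{\Pi_k}{\tau}\Big)\Big\rangle . \tag{20}
$$
Since $\Pi_k/\tau\le\min(1,\Pi_k/\Pi_1)$, we have $\langle(\Pi_k/\tau)^2\rangle\le M(r)^{k-1}$. So $\chi$ is analytic in a complex neighborhood of $[0,\omega_c]$. Result 2 gives $\chi(0)=J_o'(0)\ge\sqrt{2/\pi}\,J_e(0)>0$. Thus $\chi$ has finitely many zeros in $[0,\omega_c]$. At every other frequency, $J$ is a nonzero analytic function of $R$ and has only isolated zeros. This proves Result 3.

The special form of $f$ was used only to obtain Eq. (18). For the burst amplitude $A_T/\varepsilon$ with odd $\phi$, the cutoff (16) holds for every map satisfying (ii).

The cutoff $\omega_c$ does not depend on the input level. The level-dependent cutoff anticipated in [3,5] is a second, lower one, and it concerns the asymmetry. Let $D(\omega)=|A_T(\omega)|/F$, with $\phi=\mathrm{sgn}(y)\mathbf 1_{|y|\ge1}$ and any drive satisfying (i).

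As $\omega\to0$, the phases become uniformly distributed and $j(\vartheta)\to J_o(R\cos\vartheta)$ uniformly. The same holds for the denominator with $J_e$. We apply Eq. (4) to both, letting $T\to\infty$ first and then $\varepsilon,\omega\to0$ in any manner. In probability,
$$
\varepsilon^{\kappa-\alpha(\omega)}D(\omega)\to D_0=\frac{\int_0^{2\pi}J_o(R\cos\vartheta)\cos\vartheta\,d\vartheta}{\int_0^{2\pi}J_e(R\cos\vartheta)\,d\vartheta}.
$$
Here $D_0>0$, by Eq. (13) and the oddness of $J_o$. Expanding $\Lambda(s)=i\omega$ about $\kappa$ gives $\alpha-\kappa=\Lambda''(\kappa)\omega^2/[2\Lambda'(\kappa)^3]+O(\omega^4)$. For $\omega$ of order $\omega_\varepsilon$, therefore,
$$
D(\omega)\simeq D_0\,e^{-\omega^2/\omega_\varepsilon^2},\qquad
\omega_\varepsilon^2=\frac{2\Lambda'(\kappa)^3}{\Lambda''(\kappa)\ln(1/\varepsilon)} . \tag{21}
$$
This shape agrees with the Gaussian spread of the time needed to reach a high level, known for independent, identically distributed inputs [14].

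That observation suggests a remedy. A burst takes its sign from the input at its birth, and the phase is lost during the random delay before the burst becomes visible. But the delay is caused by the drive, which is generated inside the device. To look for a waveform $g_n$, we therefore compute the reference
$$
\zeta_n=\zeta_{n-1}+\frac{g_n-\zeta_{n-1}}{S_n},\qquad S_n=z_nS_{n-1}+1,\qquad \zeta_0=S_0=0, \tag{22}
$$
and measure $Z_T=T^{-1}\sum_{n=1}^T\zeta_n\phi(y_n)$ with odd $\phi$. Equivalently, $\zeta_n=X_n/S_n$ with $X_n=\sum_{k<n}\Pi_kg_{n-k}$. In particular $|\zeta_n|\le1$.

**Result 4.** *Assume (i) and (ii), fix $R>0$ and $\gamma>0$, and let $\varepsilon\to0$ with $T\varepsilon^\kappa\to\infty$. There is a $c>0$ such that*
$$
\mathrm{Prob}(Z_T>c\,\varepsilon^\kappa)\to1, \tag{23}
$$
*uniformly over all waveforms with $|g_n|\le1$ and $T^{-1}\sum_{n\le T} g_n^2\ge\gamma$. For noise alone, $\varepsilon^{-\kappa}Z_T\to0$ in probability. If instead $T\varepsilon^\kappa\to0$, then with probability tending to 1 no burst occurs, with or without the signal.*

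The last statement follows by summing Eq. (8) over $n\le T$. For the others we use $U$, $h$ and $H$ at zero frequency, and choose $\beta<1$. Equation (11) is replaced by
$$
TZ_T=\sum_{n=1}^T\big[\zeta_{n-1}(d_n+\xi_n)+(\zeta_n-\zeta_{n-1})U(y_n)\big]-\zeta_TPU(y_T).
$$
The $\zeta_{n-1}\xi_n$ are still martingale differences, so only the terms containing $\zeta_n-\zeta_{n-1}$ need a new estimate.

We have $|\zeta_n-\zeta_{n-1}|\le2/S_n$, $S_n\ge1$ and $\langle\bar x_n/S_n\rangle\le C$. The remainder $V$ thus contributes at most $C\varepsilon^\beta(\bar x_n/S_n)^\beta$ to each term. The main part, divided by $\varepsilon^\kappa$, is bounded by the uniformly integrable quantity $C(\bar x_n/S_n)^\kappa$. Since $|y_n/\varepsilon-x_n|=z_n\delta_{n-1}$, Eq. (10) lets us replace $y_n/\varepsilon$ by $x_n$ in it. Up to an error that vanishes in mean,
$$
\varepsilon^{-\kappa}Z_T=\frac{K(0)}T\sum_{n=1}^T\big[\zeta_{n-1}H(x_{n-1},b_n)+(\zeta_n-\zeta_{n-1})h(x_n)\big].
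$$

The truncation argument after Eq. (12), applied to $x$, $X$ and $S$ together, shows that this average concentrates about its mean. The mean telescopes to $K(0)\langle\zeta_Th(x_T)\rangle/T$. Averaging over the noise gives
$$
\langle\zeta_Th(x_T)\rangle=\langle W\rangle,\qquad W=\frac{X_T}{S_T}\,\tau_T^\kappa\,\Psi\Big(\frac{RX_T}{\tau_T}\Big), \tag{24}
$$
where $\Psi(m)=\langle h(m+\eta)\rangle$ is odd and strictly increasing. So $W=0$ for noise alone, and $W\ge0$ for $R>0$. We must show that $\langle W\rangle\ge cT$.

At least $\gamma T/2-1$ indices $k\le T-2$ satisfy $|g_{T-k-1}|\ge\gamma'=\sqrt{\gamma/2}$. For such a $k$ write
$$
X_T/\Pi_k=u_1+z_{T-k}\,(g_{T-k-1}+z_{T-k-1}u_2).
$$
Under $\langle\cdot\rangle_k$ the two displayed $z$'s have the bounded density $\rho$, and they are independent of each other and of $u_1,u_2$.

Take $\delta>0$ with $\sqrt\delta<\gamma'/2$. The bracket can have modulus below $\sqrt\delta$ only if $|u_2|\ge\gamma'/(2a)$, and then it does so with probability at most $C\sqrt\delta$. When its modulus is at least $\sqrt\delta$, the probability that $|X_T|\le\delta\Pi_k$ is again at most $C\sqrt\delta$.

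By the first part of Eq. (14), we can thus fix $\delta$ and $L$ so that $|X_T|\ge\delta\Pi_k$ and $S_T\le L\Pi_k$ hold together with tilted probability at least $1/2$. On this event $W/\Pi_k^\kappa\ge(\delta/L)\Psi(R\delta/L)$, because $\Pi_k\le\tau_T\le S_T$. The second part of Eq. (14) now gives $\langle W\rangle\ge cT$ for large $T$, and Result 4 is proved.

The phase of a sine wave need not be known. If $e^{-i\omega n}$ replaces $g_n$ in Eq. (22), then $\mathrm{Re}(e^{-i\theta}Z_T)$ is the read-out for $\cos(\omega n+\theta)$. It is therefore enough to threshold $|Z_T|$.

To summarize, we have obtained the weak-input response of a bubbling map to an arbitrary time-dependent input. The drive fixes the exponent through $\langle z^s\rangle=e^{i\omega}$, the nonlinearity enters only through $K$, and the waveform only through $J_T$. Three consequences matter for the design of such a sensor.

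1) Supersensitivity extends far beyond the adiabatic range. At $a=2.6$, the value used in [3], Eq. (16) gives $\omega_c\approx0.89$, a period of about seven iterations. The relaxation times reported in [5] for the same map are several hundred iterations.

2) The burst asymmetry has a much smaller bandwidth, which shrinks as $[\ln(1/\varepsilon)]^{-1/2}$. This confirms and quantifies the expectation of [3].

3) Both limits belong to the read-out. With the reference (22), the output is of order $\varepsilon^\kappa$ at every frequency, just as for a constant signal. The threshold $\varepsilon^{-\kappa}$ for the observation time cannot be improved by any read-out based on bursts. The reference requires no knowledge of $f$.

These results are asymptotic in $\varepsilon$ at fixed $a$. Convergence may be slow near the onset of intermittency, where $\kappa$ is small, and the gain diverges only weakly just below $\omega_c$. We have not excluded the exceptional zeros of $\Gamma$ in Result 3. The proofs also require an independent drive with a density, so deterministic chaotic drives and operation at or above onset are not covered.
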